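\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\e}{\epsilon}
\newcommand{\KL}{\mathrm{KL}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\tr}{tr}

\begin{document}

\title[Fisher--Rao distance on finite mixtures]{Geometry of the Fisher--Rao distance on finite mixtures with colliding components}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider mixtures of at most $k$ densities from a smooth family with a $d$-dimensional parameter, for example Gaussian location mixtures. The components may collide and the weights may vanish. We ask how large the Fisher--Rao distance between two mixtures, measured inside the model, can be in terms of their Hellinger distance $H$.

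We show that the two distances are equivalent for all $k$ only when $d=1$. In every dimension, however, the Fisher--Rao distance is at most $CH^{2/5}$. The exponent $2/5$ does not depend on $k$ or $d$, and it cannot be improved. If the connecting curve may use one additional component, the best universal exponent is $1/2$. It remains $1/2$ when $\lambda k$ components are allowed, for any $1<\lambda<2$.

As a consequence, a mixture can always be estimated from $n$ samples with Fisher--Rao error $O(n^{-1/5})$. This is the exact minimax rate when $k\ge16$ and the parameter ranges over a cube of dimension at least $10$.
\end{abstract}

\maketitle

\section{Introduction}

A statistical model carries two basic distances. The Hellinger distance measures how hard it is to tell two distributions apart. The Fisher--Rao distance \cite{Rao} is the length, in the Fisher information metric, of the shortest curve joining them inside the model. On a compact regular model the two agree up to constant factors. Finite mixture models are not regular: they have singularities where components collide or disappear, and these singularities become more complicated as the number of components grows.

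In this paper we determine how far apart the two distances can be on finite mixtures. The known comparisons between mixture densities and their parameters have exponents that tend to zero with the number of components. For the Fisher--Rao distance the worst exponent turns out to be an absolute constant, and we compute it.

\subsection{Setting of the problem}

Let $\Theta\subset\R^d$ be a compact convex set with non-empty interior. Let $f(z,x)>0$, $x\in\Theta$, be probability densities in $z$ with respect to a $\sigma$-finite measure $dz$. We assume that $f(z,\cdot)$ is $C^\infty$ in a neighborhood of $\Theta$.

\begin{definition}[Regular kernel]
The kernel $f$ is regular if the following conditions hold.
\begin{itemize}
\item[(R1)] For each multi-index $\alpha$,
\[
\sup_{x,x'\in\Theta}\int\frac{|\partial_x^\alpha f(z,x)|^2}{f(z,x')}\,dz<\infty .
\]
\item[(R2)] The functions $\partial_x^\alpha f(\cdot,x)$, over all $\alpha$ and all $x\in\Theta$, are linearly independent in $L^1$.
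\end{itemize}
\end{definition}

All kernels below are regular. The main example is the Gaussian kernel $(2\pi)^{-d/2}e^{-|z-x|^2/2}$. For it, (R1) is a Gaussian integral, and the Fourier transform reduces (R2) to the independence of the functions $\xi^\alpha e^{-ix\cdot\xi}$.

We denote by $\PP_k$ the set of probability measures
\[
\mu=\sum_{i=1}^k a_i\delta_{x_i},\qquad x_i\in\Theta,\quad a_i\ge0,
\]
and call the $x_i$ nodes and the $a_i$ weights. No separation of the nodes and no lower bound on the weights is assumed. For a finitely supported signed measure $\lambda$ put $f_\lambda=\int f(\cdot,x)\,d\lambda(x)$. The Hellinger distance and the Kullback--Leibler divergence are
\[
H(\mu,\nu)=\big\|\sqrt{f_\mu}-\sqrt{f_\nu}\big\|_{L^2},\qquad
\KL(\mu,\nu)=\int f_\mu\log\frac{f_\mu}{f_\nu}\,dz .
\]

\begin{definition}
For $\mu,\nu\in\PP_K$, the Fisher--Rao distance $\rho_K(\mu,\nu)$ is twice the infimum of the lengths of continuous curves from $\mu$ to $\nu$ in the metric space $(\PP_K,H)$.
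\end{definition}

For a smooth curve of densities $f_t$, twice the Hellinger length is the usual expression $\int(\int \dot f_t^2/f_t\,dz)^{1/2}dt$. Clearly $\rho_K\ge2H$, and $\rho_K$ does not increase with $K$. Our goal is the reverse inequality.

\begin{definition}
For $K\ge k$, the exponent $\theta(k,K)$ is the supremum of the numbers $\theta$ for which there is a constant $C$ with
\[
\rho_K(\mu,\nu)\le C\,H(\mu,\nu)^\theta\qquad\text{for all }\mu,\nu\in\PP_k .
\]
\end{definition}

The principal case is $K=k$. For $K>k$ the connecting curve may use spare components.

Throughout, $c$ and $C$ denote positive constants that may depend on the kernel, on $\Theta$ and on the numbers of atoms, but not on $\mu,\nu$. We write $A\asymp B$ if $cA\le B\le CA$.

\subsection{Sketch of the main results}

\begin{enumerate}
\item \emph{For every $k$, $d$ and $\Theta$ we have $\rho_k\le CH^{2/5}$ on $\PP_k$ (Theorem \ref{thm:upper}). For $\Theta=[0,1]^d$, $d\ge10$ and $k\ge16$ this is sharp (Theorem \ref{thm:lower}):}
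\[
\theta(k,k)=\tfrac25 .
\]

\item \emph{For $d=1$ we have $\rho_k\asymp H$. For every $d\ge2$, every $\Theta$ and every $k\ge6$ this equivalence fails (Theorems \ref{thm:upper} and \ref{thm:lower}).}

\item \emph{One spare component gives $\rho_{k+1}\le CH^{1/2}$ on $\PP_k$. Further components do not improve the universal exponent until their number is nearly doubled. For each $1<\lambda<2$,}
\[
\inf_{k,d,\Theta}\theta(k,k+1)=\inf_{k,d,\Theta}\theta(k,\lceil\lambda k\rceil)=\tfrac12,
\qquad\text{while}\quad \theta(k,2k)=1
\]
\emph{(Corollary \ref{cor:exponents}).}

\item \emph{The minimax risk of estimating $\mu\in\PP_k$ from $n$ samples, with loss $\rho_k$, is $O(n^{-1/5})$. It has exactly this order in the sharp case of item (1) (Corollary \ref{cor:minimax}).}
\end{enumerate}

The number $2/5$ arises as follows. Let $\e\asymp H(\mu,\nu)$, and let $\sigma^2$ be the $k$-th eigenvalue of the moment matrix of $\mu$. One can pass from $\mu$ to $\nu$ by moving weight between fixed nodes, at a cost $\sigma+\sqrt\e$. One can also pass by moving the nodes, at a cost $\e+(\e/\sigma^2)^2$. The two costs balance at $\sigma=\e^{2/5}$.

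\subsection{Organization of the text}

Section \ref{sec:related} compares our results with earlier work, and Section \ref{sec:stat} states two statistical consequences. In Section \ref{sec:moments} we replace the Hellinger distance by a distance between moments. Section \ref{sec:paths} constructs the two kinds of connecting curves. Section \ref{sec:worst} contains the upper bounds and the matching examples. The statistical consequences are proved in Appendix \ref{app:stat}, and the comparison with moments in Appendix \ref{app:moments}.

\section{Related work and discussion}\label{sec:related}

\subsection{Distances between mixtures}

The local Hellinger geometry of finite mixtures was studied by Gassiat and van Handel \cite{GvH}. Heinrich and Kahn \cite{HK} and Wu and Yang \cite{WY} for $d=1$, and Doss, Wu, Yang and Zhou \cite{DWYZ} for Gaussian mixtures in any fixed dimension, found the minimax rate $n^{-1/(4k-2)}$ for the mixing measure in the Wasserstein distance. This rate reflects the fact that the nodes can move by $H^{1/(2k-1)}$. Bounds that depend on the separation of the nodes are given in \cite{NLRH}. An estimate of $\rho_k$ by the distance that the parameters travel therefore cannot have an exponent independent of $k$.

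Fisher--Rao distances are rarely available in closed form. Nielsen \cite{Nielsen} develops general methods for bounding them, and Mielke \cite{Mielke} discusses their relation to the Hellinger distance. The curvature of Gaussian mixture models, including the limit of well separated components, is studied in \cite{CP}. We have not found the comparison problem for colliding components stated as a formal conjecture. To our knowledge, for $d\ge2$ it was not known whether $\rho_k\asymp H$, nor whether any exponent independent of $k$ is admissible.

\subsection{Inner and outer metrics}

In the language of singularity theory, $\rho_k/2$ and $H$ are the inner and outer metrics of $\PP_k$. A set on which the two are equivalent is called Lipschitz normally embedded. Matrices of bounded rank have this property \cite{KKKL,KPR}. By Corollary \ref{cor:metric}, $\PP_k$ is bi-Lipschitz equivalent to a set of moment tensors with positive decompositions of length $k$. Thus item (2) shows that the analogous statement for such tensors is false.

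On a compact connected semialgebraic set the inner metric is bounded by some power of the outer one \cite{KO}. For semialgebraic $\Theta$ this gives $\theta(k,k)>0$, with no control as $k$ and $d$ grow. We know of no better previous bound.

\subsection{Spare components}

For neural networks, one extra unit is known to connect equivalent minima of the loss \cite{Draxler,Simsek}. Sublevel sets become connected once the width exceeds the number of data points \cite{Nguyen}. Our first construction uses the same principle of exchanging units one at a time. The additional point is that the number of constraints to be preserved is governed by $k$ alone, at the price of a square root. This rests on the positivity of the moment matrix, as do the classical lower bounds for cubature formulas \cite{Stroud}.

\subsection{What is not determined here}

We find the best exponents valid for all $k,d,\Theta$, but not the value of $\theta(k,K)$ in each individual case. The example attaining $2/5$ is placed at a vertex of the cube. For a ball, with $d\ge9$ and $k\ge256$, we obtain only $2/5\le\theta(k,k)\le4/9$. The examples for items (2) and (3) lie in the interior of $\Theta$. We make no attempt to optimize the dependence of the constants on $k$.

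\section{Consequences for estimation and for the likelihood}\label{sec:stat}

The Fisher--Rao distance is the natural loss in the intrinsic theory of estimation \cite{OC}. Given $n$ independent samples from $f_\mu$, define
\[
R_n=\inf_{\hat\mu}\sup_{\mu\in\PP_k}\mathbb E\,\rho_k(\hat\mu,\mu),
\]
where $\hat\mu$ ranges over estimators with values in $\PP_k$.

\begin{corollary}\label{cor:minimax}
For all $k,d,\Theta$ we have $R_n\le Cn^{-1/5}$, and for $d=1$ we have $R_n\le Cn^{-1/2}$. If $\Theta=[0,1]^d$, $d\ge10$ and $k\ge16$, then
\[
R_n\asymp n^{-1/5}\qquad\text{as } n\to\infty .
\]
\end{corollary}

The second consequence concerns the population likelihood. It bounds the loss that must be accepted when a nearly optimal fit $\nu$ is deformed into the true mixture $\mu$.

\begin{corollary}\label{cor:likelihood}
Any $\mu,\nu\in\PP_k$ are joined by a continuous curve $\tau_t$ in $\PP_k$ with
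\[
\max_t\KL(\mu,\tau_t)\le C\,\KL(\mu,\nu)^{2/5},
\]
and by a curve in $\PP_{k+1}$ for which the same holds with the exponent $1/2$. If $\Theta=[0,1]^d$, $d\ge10$ and $k\ge16$, there are pairs $\mu\ne\nu$ with $\KL(\mu,\nu)$ arbitrarily small such that every continuous curve joining them in $\PP_k$ satisfies
\[
\max_t\KL(\mu,\tau_t)\ge c\,\KL(\mu,\nu)^{2/5}.
\]
\end{corollary}

Both corollaries are proved in Appendix \ref{app:stat}.

\section{Moment mapping and the Hellinger distance}\label{sec:moments}

For a signed measure $\lambda$ put $m_\alpha(\lambda)=\int x^\alpha d\lambda$. Let $\|\lambda\|_L$ be the Euclidean norm of the vector $(m_\alpha(\lambda))_{|\alpha|\le L}$.

\begin{theorem}\label{thm:moments}
For each $s\ge1$ there are a constant $C$ and bounded measurable functions $g_1,\dots,g_J$ such that every signed measure $\lambda$ on $\Theta$ with at most $s$ atoms satisfies:
\begin{enumerate}
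\item $|\int\phi\,d\lambda|\le C\|\phi\|_{C^{s-1}(\Theta)}\|\lambda\|_{s-1}$ for each $\phi$ smooth near $\Theta$;
\item $\int f_\lambda^2/f_\tau\,dz\le C\|\lambda\|_{s-1}^2$ for each finitely supported probability measure $\tau$ on $\Theta$;
\item $\|\lambda\|_{s-1}\le C\max_j|\int g_jf_\lambda\,dz|$.
\end{enumerate}
\end{theorem}

The proof is given in Appendix \ref{app:moments}. For the Gaussian kernel, the equivalence in the next corollary is due to \cite{DWYZ}.

\begin{corollary}\label{cor:metric}
Fix $K$ and $L\ge2K-1$. For $\mu,\nu\in\PP_K$,
\[
H(\mu,\nu)\asymp\|\mu-\nu\|_L\asymp\KL(\mu,\nu)^{1/2}.
\]
Moreover, for each smooth $\phi$,
\begin{equation}\label{eq:test}
\Big|\int\phi\,d(\mu-\nu)\Big|\le C_\phi\,H(\mu,\nu).
\end{equation}
\end{corollary}

\begin{proof}
Apply Theorem \ref{thm:moments} to $\lambda=\mu-\nu$ with $s=2K$. Statement 1 gives $\|\lambda\|_L\asymp\|\lambda\|_{2K-1}$. Statement 3 gives $\|\lambda\|_{2K-1}\le C\|f_\lambda\|_{L^1}\le2CH$. Statement 2 and the standard inequalities between divergences give
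\[
H^2\le\KL\le\int f_\lambda^2/f_\nu\,dz\le C\|\lambda\|_{2K-1}^2 .
\]
Now \eqref{eq:test} follows from statement 1.
\end{proof}

In particular, lengths of curves in $\PP_K$ may be computed, up to constants, in the moment norm. Hence $\theta(k,K)$ does not depend on the kernel. By \eqref{eq:test}, a curve that is continuous for $H$ is also weakly continuous.

\section{Two ways of joining nearby mixtures}\label{sec:paths}

Fix $\mu,\nu\in\PP_k$. Let $v(x)=(x^\alpha)_{|\alpha|\le4k}\in\R^N$, and write
\[
\|\lambda\|=\|\lambda\|_{4k}=\Big|\int v\,d\lambda\Big| .
\]
By Corollary \ref{cor:metric} we may use this norm for all curves in $\PP_{2k}$. Moving the weights and the nodes linearly shows that
\begin{equation}\label{eq:diam}
\rho_k(\mu,\nu)\le C .
\end{equation}

Denote the coordinates of $x$ by $x^{(1)},\dots,x^{(d)}$, and put $x^{(0)}=1$. Define the moment matrices and their discrepancy by
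\[
M_l(\mu)=\int x^{(l)}\,v(x)v(x)^T\,d\mu(x),\qquad
\e=\max_{0\le l\le d}\|M_l(\mu)-M_l(\nu)\|_{\rm op}.
\]
The vector $\int v\,d\mu$ is a column of $M_0(\mu)$. Together with \eqref{eq:test}, this gives
\begin{equation}\label{eq:eps}
\|\mu-\nu\|\le\e\le CH(\mu,\nu).
\end{equation}
Let $\sigma_1\ge\sigma_2\ge\dots$ be the square roots of the eigenvalues of $M_0(\mu)$. This matrix has rank at most $k$, so $\sigma_{k+1}=0$.

\subsection{Moving the weights}

\begin{proposition}\label{prop:weights}
For $K=k$ and for $K=k+1$,
\[
\rho_K(\mu,\nu)\le C(\sigma_K+\sqrt\e).
\]
\end{proposition}

\begin{proof}
Put $e=(k\sigma_K^2+N\e)^{1/2}$. By \eqref{eq:diam} we may assume $e\le1/4$. Let $P$ be the orthogonal projection onto the span of the first $K-1$ eigenvectors of $M_0(\mu)$, and let $P^\perp=I-P$. Put $S=\supp\mu\cup\supp\nu$. For a non-negative measure $\tau$ on $S$ define the linear cost
\[
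\ell(\tau)=\int|P^\perp v(x)|\,d\tau(x).
\]
By the Cauchy--Schwarz inequality,
\[
\ell(\mu)^2\le\tr\big(P^\perp M_0(\mu)\big)\le k\sigma_K^2,\qquad
\ell(\nu)^2\le\tr\big(P^\perp M_0(\nu)\big)\le k\sigma_K^2+N\e .
\]
Hence $\ell(\mu_t)\le e$ on the whole chord $\mu_t=(1-t)\mu+t\nu$.

Consider the polyhedron
\[
\Pi=\Big\{(\tau,t)\in\R^S\times\R:\ \tau\ge0,\ \ 0\le t\le1,\ \ P\int v\,d(\tau-\mu_t)=0\Big\}
\]
and its convex subset $\Pi_e=\{(\tau,t)\in\Pi:\ell(\tau)\le e\}$. The points $(\mu,0)$ and $(\nu,1)$ belong to $\Pi_e$. On $\Pi_e$ we have
\begin{equation}\label{eq:near}
|\tau(S)-1|\le\|\tau-\mu_t\|=\Big|P^\perp\!\int v\,d(\tau-\mu_t)\Big|\le\ell(\tau)+\ell(\mu_t)\le2e .
\end{equation}
In particular, $\Pi_e$ is compact.

The definition of $\Pi$ involves $K-1$ scalar equations. If $\tau$ has $s$ positive weights, the smallest face of $\Pi$ containing $(\tau,t)$ therefore has dimension at least $s-(K-1)$. So on the vertices and edges of $\Pi$ the measure $\tau$ has at most $K$ atoms.

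We join $(\mu,0)$ to $(\nu,1)$ inside $\Pi_e$ by the simplex method. On the face $\{t=0,\ \supp\tau\subset\supp\mu\}$ the cost $\ell$ attains its minimum at a vertex of $\Pi$. Go to this vertex along a segment, on which there are at most $k$ atoms. From any vertex that does not minimize $\ell$ on $\Pi$ there is an edge along which $\ell$ strictly decreases. For a vertex in $\Pi_e$ this edge stays in the compact set $\Pi_e$, so it ends at another vertex. After finitely many steps we reach a minimizing vertex. Do the same starting from $(\nu,1)$. The minimizers form a compact face, so the two final vertices are joined by edges of that face. Since $\Pi$ has at most $2^{2k+2}$ vertices, the number of segments can be taken to be bounded in terms of $k$.

Finally replace $\tau$ by $\bar\tau=\tau/\tau(S)$ along this path. By \eqref{eq:near}, $\tau(S)\ge1/2$. The normalization preserves supports and takes segments to segments, so we obtain a polygonal path from $\mu$ to $\nu$ in $\PP_K$. By \eqref{eq:eps} and \eqref{eq:near}, all its points satisfy
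\[
\|\bar\tau-\mu\|\le|1-\tau(S)|\,\|\bar\tau\|+2e+\e\le Ce .
\]
Hence its length is at most $Ce$.
\end{proof}

\subsection{Moving the nodes}

When $\sigma_k$ is not too small, the nodes of $\mu$ and $\nu$ can be paired by a perturbation argument of matrix pencil type (compare \cite{HS}). We then merge each pair at its barycenter, which costs only the square of the displacement.

\begin{proposition}\label{prop:nodes}
If $\sigma_k>0$, then
\[
\rho_k(\mu,\nu)\le C\Big(\e+\frac{\e^2}{\sigma_k^4}\Big).
\]
\end{proposition}

\begin{proof}
Put $\eta=\e/\sigma_k^2$. By \eqref{eq:diam} we may assume $\eta\le1/2$. Write $\mu=\sum_{i=1}^ka_i\delta_{x_i}$ and $\nu=\sum_{j=1}^kb_j\delta_{y_j}$. Let $A$ and $B$ be the $N\times k$ matrices with columns $\sqrt{a_i}\,v(x_i)$ and $\sqrt{b_j}\,v(y_j)$. Let $X_l$ and $Y_l$ be the diagonal matrices with entries $x_i^{(l)}$ and $y_j^{(l)}$. Then
\[
M_l(\mu)=AX_lA^T,\qquad M_l(\nu)=BY_lB^T .
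\]
The matrix $A$ has a left inverse $A^+$ of norm $1/\sigma_k$. Thus the $k\times k$ matrix $U=A^+B$ satisfies
\[
\|UU^T-I\|_{\rm op}\le\eta,\qquad\|UY_lU^T-X_l\|_{\rm op}\le\eta\quad(1\le l\le d).
\]
The singular values of $U$ lie in $[1/\sqrt2,\sqrt2]$. In particular all $a_i$ and $b_j$ are positive. From the identity
\[
(UY_l-X_lU)U^T=(UY_lU^T-X_l)+X_l(I-UU^T)
\]
we get $\|UY_l-X_lU\|_{\rm op}\le C\eta$. In terms of the entries,
\[
|U_{ij}|\,|y_j-x_i|\le C\eta .
\]
Since $|\det U|\ge2^{-k/2}$, some permutation $\pi$ satisfies $\prod_i|U_{i\pi(i)}|\ge2^{-k/2}/k!$. Each factor is at most $\sqrt2$, so each factor is at least $c$. After renumbering the $y_j$,
\begin{equation}\label{eq:match}
|y_i-x_i|\le C\eta,\qquad i=1,\dots,k .
\end{equation}

For $0\le t\le1$ define
\[
w_i=(1-t)a_i+tb_i,\qquad
\xi_i=\frac{(1-t)a_ix_i+tb_iy_i}{w_i},\qquad
\tau_t=\sum_{i=1}^kw_i\delta_{\xi_i}.
\]
As $\Theta$ is convex, this is a curve from $\mu$ to $\nu$ in $\PP_k$. We have $w_i\dot\xi_i=b_i(y_i-\xi_i)-a_i(x_i-\xi_i)$. By Taylor's formula and \eqref{eq:match},
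\begin{align*}
\frac{d}{dt}\big(w_iv(\xi_i)\big)
&=b_i\big[v(\xi_i)+Dv(\xi_i)(y_i-\xi_i)\big]-a_i\big[v(\xi_i)+Dv(\xi_i)(x_i-\xi_i)\big]\\
&=b_iv(y_i)-a_iv(x_i)+O(\eta^2).
\end{align*}
Summing over $i$, the speed of $\tau_t$ in the moment norm is at most $\|\nu-\mu\|+C\eta^2\le\e+C\eta^2$.
\end{proof}

\section{Worst case Fisher--Rao distance}\label{sec:worst}

\begin{theorem}[Upper bound]\label{thm:upper}
For all $\mu,\nu\in\PP_k$, with $H=H(\mu,\nu)$,
\[
\rho_k(\mu,\nu)\le CH^{2/5},\qquad
\rho_{k+1}(\mu,\nu)\le CH^{1/2},\qquad
\rho_{2k}(\mu,\nu)\le CH .
\]
If $d=1$, then $\rho_k(\mu,\nu)\le CH$.
\end{theorem}

\begin{proof}
Recall that $\e\le CH\le C$. If $\sigma_k\le\e^{2/5}$, the first bound follows from Proposition \ref{prop:weights} with $K=k$. Otherwise it follows from Proposition \ref{prop:nodes}, since then $\e^2/\sigma_k^4\le\e^{2/5}$. The second bound is Proposition \ref{prop:weights} with $\sigma_{k+1}=0$. For the third, use the chord $\mu_t=(1-t)\mu+t\nu$.

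For $d=1$ we use Gauss quadrature, as in \cite{WY}. Let $\tau_t$ be the $k$-point Gauss rule of $\mu_t$, with $\tau_t=\mu_t$ if $\mu_t\in\PP_k$. Then $\tau_t\in\PP_k$, and it has the same moments as $\mu_t$ up to order $2k-1$. By Corollary \ref{cor:metric},
\[
H(\tau_s,\tau_t)\le C|s-t|\,\|\mu-\nu\|_{2k-1}\le C|s-t|\,H .\qedhere
\]
\end{proof}

\begin{remark}
All these curves have their nodes in the convex hull of $\supp\mu\cup\supp\nu$, which has dimension at most $2k-1$. For the Gaussian kernel, Hellinger distances can be computed inside the affine span of the nodes. In that case the constants in Theorem \ref{thm:upper} therefore depend only on $k$ and on the diameter of $\Theta$, and not on $d$.
\end{remark}

We now turn to lower bounds. They take a strong form: every connecting curve must move far away from its starting point.

\begin{definition}
The pair $(k,K)$ has a barrier of type $(r,q)$ if for all small $h>0$ there are $\mu_h\ne\nu_h$ in $\PP_k$ with
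\[
H(\mu_h,\nu_h)\le Ch^q,
\]
such that each continuous curve from $\mu_h$ to $\nu_h$ in $\PP_K$ contains a point $\tau$ with
\[
H(\mu_h,\tau)\ge ch^r .
\]
Here $c$ and $C$ do not depend on $h$.
\end{definition}

Such a barrier gives $\rho_K(\mu_h,\nu_h)\ge2ch^r$, and hence $\theta(k,K)\le r/q$.

\begin{theorem}[Lower bound]\label{thm:lower}
\leavevmode
\begin{enumerate}
\item If $\Theta=[0,1]^d$, $d\ge10$ and $k\ge16$, then $(k,k)$ has a barrier of type $(2,5)$.
\item If $d\ge2$ and $k\ge6$, then for any $\Theta$ the pair $(k,k)$ has a barrier of type $(12,13)$.
\item Let $q\le d$, and let $r$ be even, with $\max\{4,\frac{q-1}2\}\le r<q$. If
\[
k\ge2^{q-1},\qquad K=k-2^{q-1}+\sum_{i=0}^r\binom qi,
\]
then for any $\Theta$ the pair $(k,K)$ has a barrier of type $(r,q)$.
\end{enumerate}
\end{theorem}

We first reduce the theorem to a property of a single measure of unit size, and then give three examples.

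\subsection{Rescaling a rigid cluster}

We pass between a small cluster and a model of unit size, and use the diagonal action of this rescaling on the moments, as is done on the line in \cite{AGY,HK}.

Place the origin at a vertex of the cube in case (1), and at an interior point of $\Theta$ in the other cases. Fix $p\le d$ and identify $\R^p$ with a coordinate subspace of $\R^d$. The model space $\CC$ is $[0,\infty)^p$ in case (1), and $\R^p$ otherwise. Fix positive integers $\omega_1,\dots,\omega_p$, and put
\[
D_hx=\big(h^{\omega_1}x^{(1)},\dots,h^{\omega_p}x^{(p)}\big).
\]
The weighted degree of $x^\alpha$ is $\omega\cdot\alpha$. The coordinate projection $\mathrm{pr}:\R^d\to\R^p$ maps $\Theta$ into $\CC$. Conversely, $D_h$ maps any bounded subset of $\CC$ into $\Theta$ for small $h$.

Let $\PP_K(\CC)$ be the set of probability measures on $\CC$ with at most $K$ atoms. Let $\beta$ be the L\'evy--Prokhorov metric, which metrizes weak convergence.

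\begin{definition}
A measure $\bar\mu\in\PP_K(\CC)$ is $(K,r)$-rigid if there is $b_0>0$ with the following property. Whenever $\tau_j\in\PP_K(\CC)$ satisfy $\beta(\tau_j,\bar\mu)\le b_0$, and their moments of weighted degree at most $r$ converge to those of $\bar\mu$, we have $\beta(\tau_j,\bar\mu)\to0$.
\end{definition}

Call the set of $\tau\in\PP_K(\CC)$ with the same moments as $\bar\mu$ up to weighted degree $r$ the \emph{$r$-fiber} of $\bar\mu$. It is a positive multivariate analogue of the Prony varieties of \cite{AGY}.

\begin{remark}\label{rem:isolated}
If $\bar\mu$ has exactly $K$ atoms and is isolated in its $r$-fiber, then it is $(K,r)$-rigid. Indeed, for small $b_0$ each $\tau\in\PP_K(\CC)$ with $\beta(\tau,\bar\mu)\le b_0$ has one atom near each atom of $\bar\mu$, and no others. So this closed ball is compact and the moments are continuous on it. Every limit point of $(\tau_j)$ lies in the fiber and in the ball, and hence equals $\bar\mu$.
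\end{remark}

\begin{proposition}\label{prop:scaling}
Let $k_0\le K_0$. Suppose that $\bar\mu\ne\bar\nu$ in $\PP_{k_0}(\CC)$ have the same moments of weighted degree less than $q$, and that $\bar\mu$ is $(K_0,r)$-rigid. Then for each $l\ge0$ the pair $(k_0+l,K_0+l)$ has a barrier of type $(r,q)$.
\end{proposition}

\begin{proof}
First let $l=0$. Let $\mu_h,\nu_h$ be the images of $\bar\mu,\bar\nu$ under $D_h$. For monomials in the first $p$ variables,
\[
m_\alpha(\mu_h-\nu_h)=h^{\omega\cdot\alpha}m_\alpha(\bar\mu-\bar\nu),
\]
and all other moments vanish. So $H(\mu_h,\nu_h)\le Ch^q$ by Corollary \ref{cor:metric}.

Fix $0<b<\min\{b_0,\beta(\bar\mu,\bar\nu)\}$. By rigidity there is $c_0>0$ such that
\[
\max_{\omega\cdot\alpha\le r}|m_\alpha(\bar\tau-\bar\mu)|\ge c_0
\quad\text{for all }\bar\tau\in\PP_{K_0}(\CC)\text{ with }\beta(\bar\tau,\bar\mu)=b .
\]
Let $\tau_t$ be a continuous curve from $\mu_h$ to $\nu_h$ in $\PP_{K_0}$. Its image $\bar\tau_t$ under $D_h^{-1}\circ\mathrm{pr}$ is a weakly continuous curve from $\bar\mu$ to $\bar\nu$ in $\PP_{K_0}(\CC)$. Hence $\beta(\bar\tau_t,\bar\mu)=b$ for some $t$. For this $t$ and some $\alpha$ with $\omega\cdot\alpha\le r$ we get $|m_\alpha(\tau_t-\mu_h)|\ge c_0h^r$. By \eqref{eq:test}, $H(\mu_h,\tau_t)\ge ch^r$.

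Now let $l>0$. Choose distinct non-zero points $u_1,\dots,u_l\in\Theta$, let $\kappa$ be the uniform measure on them, and put $u_0=0$. Choose smooth functions $0\le\chi_i\le1$ with disjoint supports, with $\chi_i=1$ near $u_i$. Put
\[
\mu_h'=\tfrac12(\mu_h+\kappa),\qquad\nu_h'=\tfrac12(\nu_h+\kappa).
\]
Again $H(\mu_h',\nu_h')\le Ch^q$. By \eqref{eq:test} there is $c_1>0$ such that, for small $h$, each $\tau\in\PP_{K_0+l}$ with $H(\mu_h',\tau)\le c_1$ satisfies
\[
\int\chi_0\,d\tau\ge\tfrac14,\qquad\int\chi_i\,d\tau>0\quad(1\le i\le l).
\]
Then $\tau^0=\chi_0\tau/\int\chi_0\,d\tau$ belongs to $\PP_{K_0}$. Apply \eqref{eq:test} to the functions $\chi_0x^\alpha$, and use Corollary \ref{cor:metric}. We see that $\tau^0$ depends continuously on $\tau$, and that
\[
H(\mu_h,\tau^0)\le CH(\mu_h',\tau).
\]
A curve from $\mu_h'$ to $\nu_h'$ either leaves the ball of radius $c_1$ around $\mu_h'$, or is mapped by $\tau\mapsto\tau^0$ to a curve from $\mu_h$ to $\nu_h$. In both cases it reaches the distance $ch^r$ from $\mu_h'$.
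\end{proof}

\subsection{A cluster at a vertex}

\begin{proof}[Proof of Theorem \ref{thm:lower}, statement 1]
Take $p=10$ and all $\omega_i=1$. Write the points of $\CC=[0,\infty)^{10}$ as $(s,s')$ with $s,s'\in\R^5$. The quadratic polynomial
\[
F(s,s')=\sum_{i=1}^5\big(s_is_i'+(s_i+s_i'-1)^2\big)
\]
is non-negative on $\CC$. Its zero set in $\CC$ is
\[
S=\{(s,s'):\ s\in\{0,1\}^5,\ s_i'=1-s_i\}.
\]
Let $\bar\mu$ and $\bar\nu$ be uniform on the $16$ points of $S$ with $\sum s_i$ even and odd, respectively.

For $I\subset\{1,\dots,5\}$ put $\chi_I=\prod_{i\in I}(1-2s_i)$. These functions are orthonormal for the uniform measure on $S$. With respect to that measure, $\bar\mu$ and $\bar\nu$ have the densities $1\pm\chi_{\{1,\dots,5\}}$. On $S$, each polynomial of degree at most $4$ is a combination of the $\chi_I$ with $|I|\le4$. So $\bar\mu$ and $\bar\nu$ have the same moments of degree less than $5$.

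For the same reason, the $1+5+10=16$ functions $\chi_I$ with $|I|\le2$ are orthonormal in $L^2(\bar\mu)$. Thus a measure on $\supp\bar\mu$ is determined by its moments of degree at most $2$.

Let $\tau\in\PP_{16}(\CC)$ lie in the $2$-fiber of $\bar\mu$. Then $\int F\,d\tau=0$, so $\tau$ is supported in $S$. If $\tau$ is close to $\bar\mu$, it has the same support, and hence $\tau=\bar\mu$. By Remark \ref{rem:isolated}, $\bar\mu$ is $(16,2)$-rigid. Proposition \ref{prop:scaling} completes the proof.
\end{proof}

\subsection{A cluster on a cusp}

\begin{proof}[Proof of Theorem \ref{thm:lower}, statement 2]
Take $\CC=\R^2$, with coordinates $(x,y)$ and $\omega=(2,3)$. The map $\gamma(t)=(t^2,t^3)$ is a bijection of $\R$ onto the curve $y^2=x^3$. The monomials of weighted degree at most $12$ pull back to
\begin{equation}\label{eq:gap}
1,\ t^2,\ t^3,\ \dots,\ t^{12}.
\end{equation}

Let $L_j$ be the Lagrange basis polynomials for the nodes $-6,\dots,6$, and put $c_j=L_j'(0)$. Then $c_{-j}=-c_j$. For $j\ne0$ we have $c_j\ne0$, because $0$ is a simple root of $L_j$. So $\lambda=\sum_jc_j\delta_j$ has six positive and six negative atoms, all at non-zero nodes. Since $\int g\,d\lambda=g'(0)$ for polynomials $g$ of degree at most $12$, the measure $\lambda$ annihilates \eqref{eq:gap}.

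Let $\bar\mu$ and $\bar\nu$ be the images under $\gamma$ of the normalized positive and negative parts of $\lambda$. They have the same moments of weighted degree less than $13$.

Let $\tau\in\PP_6(\R^2)$ lie in the $12$-fiber of $\bar\mu$. Then $\int(y^2-x^3)^2d\tau=0$. So $\tau$ is the image of a measure on $\R$ with at most six atoms, whose moments $m_0,m_2,\dots,m_{12}$ are prescribed. Its Hankel determinant $\det(m_{i+j})_{0\le i,j\le6}$ vanishes. This is a quadratic equation for $m_1$, with leading coefficient
\[
-\det(m_{i+j})_{2\le i,j\le6}.
\]
The last determinant is non-zero: it is the Gram determinant of $t^2,\dots,t^6$ for a positive measure with six non-zero nodes. Hence $m_1$ takes at most two values. A measure with at most six atoms is determined by $m_0,\dots,m_{11}$, so the fiber is finite. Apply Remark \ref{rem:isolated} and Proposition \ref{prop:scaling}.
\end{proof}

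\subsection{A cluster on an intersection of quadrics}

We use two classical facts.

\smallskip
\noindent\emph{Euler--Jacobi formula} \cite[Chapter 5, \S2]{GH}. Let quadratic polynomials $Q_1,\dots,Q_q$ have exactly $2^q$ common zeros in $\mathbb C^q$, all simple. Let $J$ be their Jacobian determinant. Then the sum of $g/J$ over these zeros vanishes for each polynomial $g$ of degree less than $q$.

\smallskip
\noindent\emph{Uniform position theorem} \cite[Chapter III, \S1]{ACGH}. Fix a linear system on an irreducible non-degenerate complex projective curve. In a general hyperplane section of the curve, any two subsets of the same cardinality impose the same number of conditions on this system.

\begin{proof}[Proof of Theorem \ref{thm:lower}, statement 3]
Take $\CC=\R^q$ and all $\omega_i=1$. Put
\[
k_0=2^{q-1},\qquad K_0=\sum_{i=0}^r\binom qi\ge k_0 .
\]
Let $Q_1,\dots,Q_q$ be real quadratic polynomials, with $Q_i$ close to $(x^{(i)})^2-1$. By the implicit function theorem and B\'ezout's theorem, their common zero set $S$ consists of $2^q$ simple real points close to $\{\pm1\}^q$.

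The $K_0$ square-free monomials of degree at most $r$ are independent on $\{\pm1\}^q$, and so they remain independent on $S$. Hence some $K_0$ points of $S$ impose independent conditions on polynomials of degree at most $r$. We can choose the $Q_i$ so that
\begin{equation}\label{eq:uniform}
\text{any $K_0$ points of $S$ impose independent conditions in degree $r$.}
\end{equation}
Indeed, by Bertini's theorem $q-1$ general complex quadrics cut out an irreducible curve in projective $q$-space. Re-embed it by quadrics, and apply the uniform position theorem to the forms of degree $r$. The tuples $(Q_1,\dots,Q_q)$ whose zeros are in uniform position for these forms make up a constructible set, which is thus Zariski dense. It contains a non-empty Zariski open set, and therefore meets every non-empty open set of real tuples.

The sign of $J$ at a point of $S$ is the sign of the product of its coordinates. So $\sum_{s\in S}\delta_s/J(s)$ has $k_0$ positive and $k_0$ negative atoms. Let $\bar\mu$ and $\bar\nu$ be its normalized positive and negative parts. By the Euler--Jacobi formula they have the same moments of degree less than $q$.

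It remains to show that $\bar\mu$ is $(K_0,r)$-rigid. The polynomial
\[
F=(1+|x|^2)^{(r-4)/2}\sum_{i=1}^qQ_i^2
\]
has degree $r$ and vanishes exactly on $S$. The leading forms of the $Q_i$ have no common non-trivial zero. Hence $F\ge c_W(1+|x|^r)$ outside any given neighborhood $W$ of $S$.

Let $\tau_j\in\PP_{K_0}(\R^q)$ be as in the definition of rigidity. Then $\int F\,d\tau_j\to0$, and so
\[
\int_{\R^q\setminus W}(1+|x|^r)\,d\tau_j\to0\qquad\text{for every }W .
\]
Thus every subsequence has a further subsequence that converges, weakly and in the moments of degree at most $r$, to a measure $\tau$ on $S$ with at most $K_0$ atoms. If $b_0$ is small, $\beta(\tau,\bar\mu)\le b_0$ forces $\supp\bar\mu\subset\supp\tau$. So $\tau-\bar\mu$ is supported on at most $K_0$ points of $S$ and annihilates all polynomials of degree at most $r$. By \eqref{eq:uniform}, $\tau=\bar\mu$. This proves rigidity, and Proposition \ref{prop:scaling} applies.
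\end{proof}

Combining the two theorems, we obtain the universal exponents.

\begin{corollary}\label{cor:exponents}
Let $1<\lambda<2$. With the infima taken over all $k$, $d$ and $\Theta$,
\[
\inf\theta(k,k)=\tfrac25,\qquad
\inf\theta(k,k+1)=\inf\theta(k,\lceil\lambda k\rceil)=\tfrac12 .
\]
We always have $\theta(k,2k)=1$, while $\theta(k,2k-1)<1$ if $d\ge5$ is odd and $k=2^{d-1}$. For any $\Theta$ with $d\ge9$, and any $k\ge256$, we have $\frac25\le\theta(k,k)\le\frac49$.
\end{corollary}

\begin{proof}
The lower bounds on the exponents follow from Theorem \ref{thm:upper}, and $\theta\le1$ because $\rho_K\ge2H$. The first infimum is then given by statement 1 of Theorem \ref{thm:lower}.

In statement 3 take $d=q$ and $k=2^{q-1}$, and let $r$ be the least even integer above $q/2+q^{2/3}$. As $q\to\infty$ we have $r/q\to1/2$. Also $K/k\to2$, by Chebyshev's inequality for the binomial distribution. Since $\theta(k,K)$ is non-decreasing in $K$, this gives the other two infima.

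For odd $q=d$, the choice $r=q-1$ gives $K=2k-1$. Finally, $q=9$ and $r=4$ give $K=k$ for all $k\ge256$.
\end{proof}

\appendix

\section{Proofs of the statistical consequences}\label{app:stat}

\begin{proof}[Proof of Corollary \ref{cor:minimax}]
Take the functions $g_j$ of Theorem \ref{thm:moments} with $s=2k$, and let $\hat g_j$ be their empirical means. For $\tau\in\PP_k$ put
\[
\Delta(\tau)=\max_j\Big|\hat g_j-\int g_jf_\tau\,dz\Big| .
\]
The $g_j$ are bounded, so $\mathbb E\Delta(\mu)\le Cn^{-1/2}$. Let $\hat\mu$ be the first element of a fixed dense sequence in $\PP_k$ with $\Delta(\hat\mu)<\inf\Delta+n^{-1/2}$. By statement 3 of Theorem \ref{thm:moments} and Corollary \ref{cor:metric},
\[
\mathbb E\,H(\hat\mu,\mu)\le C\,\mathbb E\big(\Delta(\hat\mu)+\Delta(\mu)\big)\le Cn^{-1/2}.
\]
Theorem \ref{thm:upper} and Jensen's inequality give both upper bounds.

For the lower bound we use Le Cam's two-point method. Take the barrier of type $(2,5)$ with $h=c'n^{-1/10}$, where $c'$ is so small that $H(\mu_h,\nu_h)^2\le1/(4n)$. The two laws of the sample are then at total variation distance at most $1/2$. By the triangle inequality, every estimator has risk at least
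\[
\tfrac14\rho_k(\mu_h,\nu_h)\ge ch^2\ge cn^{-1/5}
\]
at one of the two points.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:likelihood}]
By Corollary \ref{cor:metric}, $\KL\asymp H^2$ on $\PP_{k+1}$. The distance from $\mu$ to a point of a curve starting at $\mu$ is at most the length of the curve. So the upper bounds follow from Theorem \ref{thm:upper}. For the barrier of type $(2,5)$ we have $\KL(\mu_h,\nu_h)\le Ch^{10}$, while every connecting curve contains a point $\tau$ with $\KL(\mu_h,\tau)\ge ch^4$.
\end{proof}

\section{Comparison of densities and moments}\label{app:moments}

\begin{proof}[Proof of Theorem \ref{thm:moments}]
We use Kergin interpolation \cite{Kergin}, in the form given by Micchelli \cite{Micchelli}. Let $\mathbf x=(x_0,\dots,x_{s-1})\in\Theta^s$, with repetitions allowed. Put $\Sigma_j=\{t\in[0,1]^j:\sum t_i\le1\}$, with $\Sigma_0$ a point of unit mass. The polynomial
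\[
x\mapsto\sum_{j=0}^{s-1}\int_{\Sigma_j}D^j\phi\Big(x_0+\sum_{i=1}^jt_i(x_i-x_0)\Big)[x-x_0,\dots,x-x_{j-1}]\,dt
\]
has degree at most $s-1$ and agrees with $\phi$ at each $x_i$. Denote its coefficients by $c_\alpha(\mathbf x,\phi)$. If $\lambda$ is supported on the points $x_i$, then
\begin{equation}\label{eq:kergin}
\int\phi\,d\lambda=\sum_{|\alpha|\le s-1}c_\alpha(\mathbf x,\phi)\,m_\alpha(\lambda).
\end{equation}
Each $c_\alpha$ is a finite sum of terms of the following form: a polynomial in $\mathbf x$, multiplied by an average over points of $\Theta$ of a derivative of $\phi$ of order at most $s-1$. This proves statement 1.

Apply \eqref{eq:kergin} to $\phi=f(z,\cdot)$. By Minkowski's inequality and (R1),
\[
\int\frac{f_\lambda(z)^2}{f(z,x')}\,dz\le C\|\lambda\|_{s-1}^2\qquad\text{for all }x'\in\Theta .
\]
Jensen's inequality gives $1/f_\tau(z)\le\int f(z,x')^{-1}d\tau(x')$, and statement 2 follows.

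For statement 3, let $\mathcal K$ be the closure of the set of pairs $\big(\mathbf x,(m_\alpha(\lambda))_{|\alpha|\le s-1}\big)$, where $\lambda$ is supported on $\mathbf x$ and $\|\lambda\|_{s-1}=1$. This set is compact. For $(\mathbf x,m)\in\mathcal K$ put
\[
\Lambda(\phi)=\sum_\alpha c_\alpha(\mathbf x,\phi)\,m_\alpha,\qquad
F_{\mathbf x,m}(z)=\Lambda\big(f(z,\cdot)\big).
\]
The $c_\alpha$ are continuous in $\mathbf x$. So by \eqref{eq:kergin} the distribution $\Lambda$ is a limit of measures whose nodes converge to those of $\mathbf x$. It is therefore supported on these nodes, and is a finite combination of derivatives of $\delta$-functions. It is non-zero, because $\Lambda(x^\alpha)=m_\alpha$. By (R2), $F_{\mathbf x,m}\ne0$ in $L^1$.

By (R1) and the Cauchy--Schwarz inequality, each derivative $\partial_x^\alpha f(\cdot,x)$ is bounded in $L^1$, uniformly in $x\in\Theta$. As $\Theta$ is convex, each of them is Lipschitz as a map from $\Theta$ to $L^1$. Hence $(\mathbf x,m)\mapsto F_{\mathbf x,m}\in L^1$ is continuous.

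Given a point of $\mathcal K$, take $g=\operatorname{sign}F_{\mathbf x,m}$. Then $\int gF_{\mathbf x',m'}\,dz$ is bounded below by a positive constant for $(\mathbf x',m')$ in a neighborhood of that point. Finitely many such neighborhoods cover $\mathcal K$. By homogeneity, the corresponding functions $g_1,\dots,g_J$ satisfy statement 3.
\end{proof}

\end{document}
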